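\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the dimension bound\\ for ultrametric subsets of~$\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Mendel and Moharrami showed that a subset of an $n$-dimensional normed
space with ultrametric distortion $D$ has Hausdorff dimension at most
$\bigl(1-\frac1{2(D+1)}\bigr)n$. We deduce this, with a slightly better
constant, by applying the triangle inequality to one explicit map.
\end{abstract}

\maketitle

\noindent
This note gives a short, self-contained proof of the bound below.

\begin{theorem}\label{thm:main}
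Let $D\ge1$, and let $\mathbb R^n$ carry an arbitrary norm $\|\cdot\|$.
If the ultrametric distortion of $S\subseteq\mathbb R^n$ is at most $D$, then
\[
\dim_H(S)\le\Bigl(1-\frac1{2D+1}\Bigr)n .
\]
\end{theorem}

A metric $\rho$ is called an \emph{ultrametric} if
$\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$ for any three points. A metric space
$(X,d)$ has \emph{ultrametric distortion at most $D$} if for each $K>D$ some
ultrametric $\rho$ on $X$ obeys $d\le\rho\le Kd$. We write
$\mathcal C^\alpha(X)$ for the infimum of $\sum_i\diam(A_i)^\alpha$ over
countable covers $\{A_i\}$ of $X$. The \emph{Hausdorff dimension} $\dim_H(X)$
is the infimum of those $\alpha>0$ for which $\mathcal C^\alpha(X)=0$.

With $2(D+1)$ in place of $2D+1$, Theorem~\ref{thm:main} is the main result of
Lee, Mendel and Moharrami~\cite{LMM}. As they point out, it shows that
Euclidean examples already force the order $1/\e$ in the nonlinear Dvoretzky
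theorem of Mendel and Naor, which we recall only for context
(see~\cite{Mendel} for a recent treatment).

\begin{theorem}[\cite{MN}]
Given $\e\in(0,1)$ and a compact metric space $X$, one can find $S\subseteq X$
of ultrametric distortion $O(1/\e)$ with $\dim_H(S)\ge(1-\e)\dim_H(X)$.
\end{theorem}

The argument in~\cite{LMM}, which is the only earlier proof of the bound that
we know of, studies the $r$-neighborhoods of $S$. It bounds the diameters of
their path-components by a chain argument, applies the Brunn--Minkowski
inequality to each component, iterates over the radii $e^{-\delta j}$, converts
the resulting decay of volume into covers of $S$, and lets $\delta\to0$. We keep
from it the idea of viewing $S$ at each scale as a union of well separated
clusters, but need none of these steps. Instead, we add up, over all scales, the
displacement of a point from the center of its cluster. This gives a map
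$f:S\to\mathbb R^n$ that stretches each distance $d$ to at least a constant
multiple of $d^\theta$, for any given $\theta\in\bigl(\frac{2D}{2D+1},1\bigr)$.
Since the image still lies in $\mathbb R^n$, the dimension of $S$ is at most
$\theta n$. The small gain in the constant is a by-product.

The device of summing one map per scale, with power weights, in order to embed
a ``snowflake'' $(X,d^\theta)$ is due to Assouad~\cite{Assouad}. His
construction adds coordinates, whereas here it is essential to stay in the same
space. A link between dimension and embeddings of ultrametrics is also
well established: an ultrametric space admits a bi-Lipschitz embedding in
$\mathbb R^n$ if its Assouad dimension is less than $n$, by Luukkainen and
Movahedi-Lankarani~\cite{LM}, and only in that case, by Luosto~\cite{Luosto}.
Thus a bound on the Assouad dimension of $S$ yields maps like $f$. We go in
the opposite direction, writing $f$ down directly and reading the bound off it.
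The same map also bounds the Assouad dimension (Remark~\ref{rem:assouad}).

\section*{Proof of Theorem~\ref{thm:main}}

Assume that $S\ne\emptyset$, and let $\frac{2D}{2D+1}<\theta<1$. Then
$D<\frac{\theta}{2(1-\theta)}$, so we may choose $K>D$ with
\[
\kappa:=\frac1{K(1-\theta)}-\frac2\theta>0 .
\]
Take an ultrametric $\rho$ on $S$ with $\|x-y\|\le\rho(x,y)\le K\|x-y\|$, and a
sequence $s_1,s_2,\ldots\in S$ that is dense in $S$. For $x\in S$ and $t>0$, let
$c_t(x)$ be the first term of this sequence in the ball
$\{z\in S:\rho(x,z)\le t\}$. By the ultrametric inequality, the balls of radius
$t$ about $x$ and $y$ coincide when $t\ge\rho(x,y)$. Therefore
\begin{equation}\label{eq:centers}
\|x-c_t(x)\|\le t\quad\text{for all }t>0,
\qquad\qquad
c_t(x)=c_t(y)\quad\text{for all }t\ge\rho(x,y).
\end{equation}
Define $f:S\to\mathbb R^n$ by
\[
f(x)=\int_0^\infty\bigl(x-c_t(x)\bigr)\,t^{\theta-2}\,dt .
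\]
The integrand is measurable, since the index of $c_t(x)$ is monotone in $t$.
It is integrable near $0$ because its norm is at most $t^{\theta-1}$, and near
$\infty$ because $c_t(x)=s_1$ for large $t$.

\begin{claim}\label{cl:stretch}
For all $x,y\in S$ we have $\|f(x)-f(y)\|\ge\kappa\|x-y\|^\theta$.
\end{claim}

\begin{proof}
Let $x\neq y$ and $r=\rho(x,y)$. By~\eqref{eq:centers}, the vector
$(x-c_t(x))-(y-c_t(y))$ equals $x-y$ for $t\ge r$, and has norm at most $2t$
for $t<r$. Splitting the integral at $r$ gives
\begin{equation}\label{eq:split}
\begin{split}
\|f(x)-f(y)\|
&\ge\|x-y\|\int_r^\infty t^{\theta-2}\,dt-\int_0^r2t^{\theta-1}\,dt\\
&\ge\frac rK\cdot\frac{r^{\theta-1}}{1-\theta}-\frac{2r^\theta}{\theta}
=\kappa r^\theta .
\end{split}
\end{equation}
The claim follows, as $r\ge\|x-y\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the sets $A_i$ cover $\mathbb R^n$, then the sets $f^{-1}(A_i)$ cover $S$,
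and $\diam(f^{-1}(A_i))^\theta\le\diam(A_i)/\kappa$ by Claim~\ref{cl:stretch}.
So for every $\alpha>n$,
\[
\mathcal C^{\theta\alpha}(S)\le\kappa^{-\alpha}\,\mathcal C^\alpha(\mathbb R^n)=0 ,
\]
where the last equality is seen, as usual, by cutting each unit cube into small
subcubes. Hence $\dim_H(S)\le\theta n$, and $\theta$ can be taken arbitrarily
close to $\frac{2D}{2D+1}$.
\end{proof}

\begin{remark}\label{rem:assouad}
It is noted in~\cite{LMM} that the bound proved there extends to the Assouad
dimension $\dim_A(S)$, and so does Theorem~\ref{thm:main}. Recall that
$\dim_A(S)$ is the infimum of the exponents $\beta>0$ admitting a constant $C$
such that, for all $0<a\le b$, every $F\subseteq S$ whose nonzero distances lie
in $[a,b]$ has at most $C(b/a)^\beta$ points. Adding the two terms in the first
line of~\eqref{eq:split}, instead of subtracting them, gives the upper bound
\[
\|f(x)-f(y)\|\le L\|x-y\|^\theta,
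\qquad L=K^\theta\Bigl(\frac1{1-\theta}+\frac2\theta\Bigr).
\]
For $F$ as above, the open balls of radius $\kappa a^\theta/2$ about the points
$f(x)$, $x\in F$, are therefore contained in one ball of radius
$Lb^\theta+\kappa a^\theta/2$, and they are disjoint by Claim~\ref{cl:stretch}.
Comparing volumes shows that $F$ has at most
$(1+2L/\kappa)^n(b/a)^{\theta n}$ points. Thus $\dim_A(S)\le\theta n$, and so
$\dim_A(S)\le\bigl(1-\frac1{2D+1}\bigr)n$.
\end{remark}

\end{document}
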